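\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{stmaryrd}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim*}{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Cant}{2^{\omega}}
\newcommand{\Ftwo}{\mathbb{F}_2}
\newcommand{\Cyl}[1]{\llbracket #1 \rrbracket}
\newcommand{\Rest}[1]{\restriction {#1}}
\newcommand{\Leb}{\lambda}

\title{Measures and Their Unpredictable Reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how compressible a Kolmogorov--Loveland random real can be. For a nondecreasing function $g$, the bound $K(x\Rest{n}) \geq n - g(n) - O(1)$ holds for all such reals if and only if $g$ lies above a computable, nondecreasing, unbounded function. The reals that violate the slower bounds arise as the random reals of continuous measures. More generally, if each of countably many sets contains a member of every Kurtz test, then their intersection supports a continuous measure for which almost every real is Kolmogorov--Loveland random.
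\end{abstract}

\maketitle

\section{Introduction}

One of the oldest explanations of randomness is that no gambler can profit from a random sequence. Among effective gamblers who bet on single bits, the most liberal ones choose the order of their bets adaptively. A real on which none of them earns unbounded capital is called \emph{unpredictable}, or \emph{Kolmogorov--Loveland random} (KL-random). Every Martin-L\"of random real is KL-random, and Muchnik, Semenov and Uspensky \cite{msu} asked whether the converse holds. Kastermans and Lempp \cite{kl} refuted it for gamblers whose order of play is fixed in advance. The full problem was settled only recently, when Liu and Meng \cite{lm} proved that the two notions differ.

It remains to say by how much they differ. The natural scale is prefix-free complexity, since $x$ is Martin-L\"of random exactly when $K(x\Rest{n}) \geq n - O(1)$. It was shown in \cite{msu} that a KL-random real cannot be compressed by a computable amount tending to infinity at \emph{all} large lengths. Merkle, Miller, Nies, Reimann and Stephan \cite{mmnrs} showed that it cannot be compressed by a linear amount at infinitely many lengths. The distance between the two notions is also the subject of recent work of Petrovi\'c \cite{pet2}.

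This paper answers the following question: For which nondecreasing functions $g$ does every KL-random real satisfy $K(x\Rest{n}) \geq n - g(n) - O(1)$? They are precisely the functions that lie above a computable, nondecreasing, unbounded function (Theorem \ref{thm:main}). No effectivity is assumed of $g$. The case $g=0$ is the theorem of Liu and Meng, so the separation itself is not new. The sufficiency of the condition is a short extension of an argument from \cite{mmnrs}, and we claim no priority for it. Our contribution is its necessity: \emph{every} rate of compression that is not computably bounded from below is exceeded by an unpredictable real.

Following the point of view of Reimann and Slaman \cite{rs}, we treat a real that is not random for Lebesgue measure as a random real of another continuous measure. Our measures are defined by parity equations on disjoint finite sets, as are those of Liu and Meng. Petrovi\'c \cite{pet1} had earlier used congruence conditions, observing that they are almost invisible to a gambler who leaves many positions unread. We choose the equations by a stabilization lemma for the unread positions, which makes each system of equations a \emph{total computable} function of its rank. This yields a general existence theorem (Theorem \ref{thm:measure}), and it is the reason why the resulting bound is exact. The same theorem identifies the oracles relative to which all KL-random reals are Schnorr random.

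\section{Measures and Betting Strategies on Cantor Space}\label{sec:prelim}

This section fixes notation and describes what a strategy can see of a real. For background we refer to \cite{dh}.

\subsection{Measures and tests}

A \emph{real} is an element of $\Cant$. The cylinder of reals extending a string $\sigma$ is $\Cyl{\sigma}$, Lebesgue measure is $\Leb$, and $K$ denotes prefix-free complexity. All measures are Borel probability measures on $\Cant$, and a measure is \emph{continuous} if it has no atoms. An \emph{order} is a nondecreasing, unbounded function from $\Nat$ to $\Nat$.

A \emph{Kurtz test} is a computable sequence $(D_k)_{k\geq 1}$ of clopen sets, each given by a finite list of strings, such that $\Leb(D_k)\leq 2^{-k}$.

For randomness with respect to an arbitrary measure $\mu$ and a parameter $z$ we use the definition in \cite{rs}. Any $\mu$-null set is covered by a test relative to some parameter. Hence a property holds $\mu$-almost everywhere if and only if, for some $z$, it holds of all reals that are $\mu$-random relative to $z$.

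\subsection{Non-monotonic strategies}

A \emph{strategy} $S$ is a partial computable function which, given the finite sequence of answers received so far, returns a position $p\in\Nat$ not asked for before and a rational stake $q\in[-1,1]$. When $S$ is run on a real $x$, it receives the answer $x(p)$, and we say that it \emph{reads} $p$. Its capital, initially $1$, is multiplied by $1+q$ if $x(p)=1$ and by $1-q$ if $x(p)=0$. If the function diverges or returns an illegal value, there are no further bets.

A real is \emph{KL-random} if the capital of every strategy is bounded on it. This notion always refers to fair odds, whatever other measure is under discussion. By the maximal inequality for nonnegative martingales, $\Leb$-almost every real is KL-random.

We simulate each strategy step by step. At each time $t\geq1$ at most one bet is placed, on a position below $t$, and the action at time $t$ is computed from the answers received earlier. Thus the run up to time $t$ depends only on $x\Rest{t}$.

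\subsection{Unread positions}

Fix a strategy $S$, and let $H(x)$ be the set of positions that $S$ never reads on $x$. For a finite set $B\subseteq\Nat$, put
\begin{align*}
 E^t(B)&=\{x : \text{some position in $B$ is unread at time $t$}\},\\
 E(B)&=\{x : B\cap H(x)\neq\emptyset\}.
\end{align*}
The sets $E^t(B)$ are clopen, can be computed from $t$ and $B$, and decrease to the closed set $E(B)$. Furthermore, $E(B\cup B')=E(B)\cup E(B')$.

If $y$ agrees with $x$ outside $H(x)$, then the runs of $S$ on $x$ and on $y$ are identical. Call a set $A\subseteq\Cant$ \emph{$S$-determined} if in this situation $x\in A$ implies $y\in A$. Every set defined in terms of the run of $S$ is $S$-determined.

\section{Parity Conditions and Transformations of Measures}\label{sec:parity}

We will change Lebesgue measure by conditioning it on linear equations. A strategy that leaves enough of the variables unread cannot notice the change. A strategy that reads all of them by a known time can be simulated, and the equations can be chosen against it. In this section we prove the first assertion, and then show how to make the intermediate case unlikely.

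\subsection{Hiding a parity condition}

A \emph{window of rank} $k\geq1$ is a family $W=(B_v : v\in\Ftwo^k)$ of pairwise disjoint, nonempty, finite subsets of $\Nat$, called its \emph{blocks}. We write $W$ also for the union of the blocks. The window defines a linear surjection $h_W\colon\Cant\to\Ftwo^k$,
\[
 h_W(x)=\sum_{v\in\Ftwo^k}\Bigl(\sum_{p\in B_v}x(p)\Bigr)v .
\]
Given a strategy $S$, let
\[
 T(W)=\{x : x\in E(B_v)\text{ for more than half of all } v\in\Ftwo^k\}.
\]
This is a closed, $S$-determined subset of $E(W)$. A real outside $T(W)$ lies outside at least half of the sets $E(B_v)$. Therefore, for every measure $\nu$ and every Borel set $A$,
\begin{equation}\label{eq:markov}
 \nu(A\setminus T(W))\leq 2\cdot 2^{-k}\sum_{v\in\Ftwo^k}\nu(A\setminus E(B_v)).
\end{equation}

\begin{lemma}\label{lem:hide}
Let $W$ be a window of rank $k$, and let $\nu$ be a measure that is invariant under flipping any bit in $W$. For $c\in\Ftwo^k$, let $\nu^c$ be $\nu$ conditioned on $\{h_W=c\}$. Then $\nu$ is the average of the measures $\nu^c$, and
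\[
 \nu^c(A)=\nu(A)
\]
for every $c$ and every $S$-determined Borel set $A\subseteq T(W)$.
\end{lemma}

\begin{proof}
Flipping a bit in $B_v$ adds $v$ to $h_W$. Hence each set $\{h_W=c\}$ has $\nu$-measure $2^{-k}$, which gives the first assertion.

For the second, partition $A$ into the finitely many sets
\[
 A_P=\{x\in A : H(x)\cap W=P\}\qquad(P\subseteq W).
\]
Each $A_P$ is invariant under flipping bits in $P$. If $A_P$ is nonempty, then $P$ meets $B_v$ for more than $2^{k-1}$ vectors $v$, and these vectors span $\Ftwo^k$. So flips in $P$ can translate $h_W$ by any vector, while preserving both $\nu$ and $A_P$. It follows that $\nu(A_P\cap\{h_W=c\})=2^{-k}\nu(A_P)$. Now sum over $P$.
\end{proof}

\subsection{Stabilizing the unread positions}

A \emph{block sequence} is a computable sequence $(C_j)$ of nonempty finite sets, given by canonical indices, with $\max C_j<\min C_{j+1}$. By a \emph{union from} $(C_j)$ we mean a nonempty finite union of its members. A \emph{condensation} of $(C_j)$ is a block sequence consisting of unions from $(C_j)$.

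Let $\nu$ be a computable measure and let $S_1,\dots,S_m$ be strategies. We add the subscript $i$ to the sets defined from $S_i$. For finite $V,V'\subseteq\Nat$, put
\[
 \varphi^t(V)=\sum_{i\leq m}\nu(E^t_i(V)),\qquad
 \varphi(V)=\sum_{i\leq m}\nu(E_i(V)),
\]
and
\[
 \delta(V,V')=\sum_{i\leq m}\nu(E_i(V)\setminus E_i(V')).
\]
The numbers $\varphi^t(V)$ are uniformly computable and decrease to $\varphi(V)$. So the relation $\varphi(V)<q$ is c.e.\ for rational $q$. The function $\varphi$ is monotone, it is bounded by $m$, and it satisfies
\begin{equation}\label{eq:union}
 \varphi(V\cup V')=\varphi(V')+\delta(V,V').
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\eta>0$ be rational. Every block sequence has a condensation $(C_j)$ for which there is a rational $a$ with the following properties. Call a union $V$ from $(C_j)$ \emph{light} if $\varphi(V)<a+\eta$.
\begin{enumerate}[(a)]
\item $\varphi(C_j)\geq a$ for all $j$.
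\item For all $N\geq1$ there are infinitely many $j$ such that $C_j\cup\dots\cup C_{j+N-1}$ is light.
\item $\delta(V,V')\leq3\eta$ for all light $V$ and $V'$.
\end{enumerate}
Moreover, $a$ and an index for $(C_j)$ can be found uniformly with oracle $\emptyset''$.
\end{lemma}

\begin{proof}
The given sequence satisfies (a) with $a=0$. Suppose that $(C_j)$ and $a$ satisfy (a). We describe two situations in which some condensation satisfies (a) with $a+\eta$ in place of $a$.

The first is that (b) fails for some $N$. Then we discard finitely many blocks and group the others into consecutive unions of $N$ blocks. None of these unions is light.

To describe the second, let $V$ be light and let $t(V)$ be least with $\varphi^{t(V)}(V)<a+\eta$. Put $E_i^*(V)=E_i^{t(V)}(V)$. Since $\varphi(V)\geq a$,
\[
 \sum_{i\leq m}\nu(E^*_i(V)\setminus E_i(V))<\eta.
\]
For light $V,V'$, define $\delta^*(V,V')$ like $\delta(V,V')$, with $E_i^*$ in place of $E_i$. Enlarging the first set in each difference raises the sum by less than $\eta$, and enlarging the second lowers it by less than $\eta$. Hence
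\begin{equation}\label{eq:delta}
 |\delta^*(V,V')-\delta(V,V')|<\eta.
\end{equation}
Call a pair $(V,V')$ \emph{separated} if both sets are light and $\delta^*(V,V')>2\eta$. The separated pairs form a c.e.\ set. By \eqref{eq:union} and \eqref{eq:delta}, each of them satisfies $\varphi(V\cup V')>a+\eta$. The second situation is that there are separated pairs with $\min(V\cup V')$ arbitrarily large. Then we search for one such pair after another, each beyond the previous one, and the sets $V\cup V'$ form the required condensation.

Since $\varphi\leq m$, after at most $m/\eta$ replacements neither situation occurs. At that point (a) and (b) hold. After discarding finitely many blocks there are no separated pairs, and (c) follows from \eqref{eq:delta}.

The first situation is a $\Sigma^0_2$ condition and the second a $\Pi^0_2$ condition. So $\emptyset''$ can decide them and find the finite parameters needed in each step.
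\end{proof}

The oracle is used only to find an index. Once $a$ and $(C_j)$ are fixed, light unions of any prescribed number of blocks can be found effectively.

\section{Measures whose Random Reals are Unpredictable}\label{sec:measure}

A computable strategy succeeds on any real that lies in infinitely many members of one Kurtz test. We now show that a KL-random real can nevertheless be placed in countably many sets, provided only that each of them contains \emph{some} member of every Kurtz test.

\begin{definition}
A set $U\subseteq\Cant$ is \emph{absorbing} if for every Kurtz test $(D_k)$ there is a $k$ such that $D_k\subseteq U$.
\end{definition}

In the construction, parts (a) and (b) of Lemma \ref{lem:stable} provide windows that each strategy is likely either to read completely by a known time or to leave unread in most blocks. Part (c) ensures that a strategy which does the latter is likely to do so at all later windows too. This matters, because a strategy that could read a later window might use what it learns there to bet on the bits it had saved.

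\begin{theorem}\label{thm:measure}
Let $U_1,U_2,\dots$ be absorbing sets. There is a continuous measure $\mu$ whose support is contained in $\bigcap_sU_s$ and such that $\mu$-almost every real is KL-random.
\end{theorem}

\begin{proof}
Let $S_1,S_2,\dots$ be an effective list of all strategies. At stage $s\geq1$ we choose a time $t_s$, a window $W_s\subseteq[t_{s-1},t_s)$, a vector $c_s$, and a block sequence $\mathcal B_s$ whose members lie in $[t_s,\infty)$. We let $\mu_s$ be $\mu_{s-1}$ conditioned on $\{h_{W_s}=c_s\}$. Initially $\mu_0=\Leb$, $t_0=0$, and $\mathcal B_0$ is the sequence of singletons.

Each $\mu_s$ is normalized Lebesgue measure on a clopen set. It is invariant under flipping any bit outside $W_1\cup\dots\cup W_s$. For $i\leq s$, we write
\[
 F_{i,s}=\Cant\setminus E_i^{t_s}(W_s)\qquad\text{and}\qquad T_{i,s}=T_i(W_s).
\]
These sets are disjoint. On $F_{i,s}$, the strategy $S_i$ has read all of $W_s$ by time $t_s$.

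To keep track of capital, let $i\leq r$ and $t\geq t_{r-1}$. Consider the bets that $S_i$ places on $x$ at times in $(t_{r-1},t]$ and on positions outside $W_1\cup\dots\cup W_{r-1}$. Let $d_{i,r}(x,t)$ be the product of the factors $1\pm q$ of these bets, except that the product is frozen once it is at least $8^r$. Put $Z_0=0$ and
\[
 Z_s(x)=\sum_{1\leq i\leq r\leq s}4^{-r}\,d_{i,r}(x,t_s)\,\mathbf 1_{F_{i,r}\cap\dots\cap F_{i,s}}(x).
\]
The function $Z_s$ is rational-valued and depends only on $x\Rest{t_s}$. Its definition involves $W_s$ and $t_s$, but not $c_s$.

\medskip
\emph{Stage $s$.} Apply Lemma \ref{lem:stable} to the measure $\nu=\mu_{s-1}$, the strategies $S_1,\dots,S_s$, the number $\eta=4^{-s}$, and the sequence $\mathcal B_{s-1}$. Fix the resulting $(C_j)$ and $a$. For every $k\geq1$ we compute a candidate for $(W_s,t_s,c_s)$ as follows.
\begin{enumerate}[(1)]
\item Search for $2^k$ consecutive blocks $C_j$, with union $W$, and a time $t>\max W$ such that $\varphi^t(W)<a+\eta$. The search halts by part (b) of the lemma. Index these blocks by $\Ftwo^k$, so that $W$ becomes a window of rank $k$.

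\item Taking $W_s=W$ and $t_s=t$, form the function
\[
 Y=Z_s+2^s\sum_{i\leq s}(1-\mathbf 1_{F_{i,s}}).
\]
Let $c\in\Ftwo^k$ be the first vector with $\int Y\,d\nu^c\leq\int Y\,d\nu$. One exists, because $\nu$ is the average of the $\nu^c$. It can be found, because the integrals are rationals that we can compute exactly.

\item Put $D_k=\{h_W=c\}$.
\end{enumerate}
This procedure uses only finitely much information apart from $k$, and $\Leb(D_k)=2^{-k}$. So $(D_k)$ is a Kurtz test. Choose $k$ with $D_k\subseteq U_s$, and let $(W_s,t_s,c_s)$ be the corresponding candidate.

Infinitely many of the $C_j$ are light, and lightness is c.e. Let $\mathcal B_s$ be a computable subsequence of $(C_j)$ consisting of light blocks contained in $[t_s,\infty)$. This ends stage $s$.

\medskip
Let $\mu$ be the product measure under which the restriction of $x$ to each $W_s$ is uniformly distributed on the solutions of $h_{W_s}=c_s$, and all remaining bits are fair. Its support is $\bigcap_s\{h_{W_s}=c_s\}$, which is contained in $\bigcap_sU_s$. It is continuous, since in each window the block indexed by the zero vector consists of independent fair bits.

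The measures $\mu$ and $\mu_s$ agree on sets that depend only on $x\Rest{t_s}$, and $t_s\to\infty$. A closed set is a decreasing intersection of clopen sets, so
\begin{equation}\label{eq:closed}
 \mu(A)\geq\limsup_s\mu_s(A)\qquad\text{for every closed }A.
\end{equation}

\begin{claim*}
For all $s\geq1$ and $i\leq s$,
\begin{equation}\label{eq:stage}
 \int Z_s\,d\mu\leq3\qquad\text{and}\qquad\mu_s(F_{i,s})+\mu_s(T_{i,s})\geq1-3\cdot2^{-s}.
\end{equation}
\end{claim*}

\begin{proof}
We use the notation of stage $s$. Let $i\leq r\leq s$ and $G=F_{i,r}\cap\dots\cap F_{i,s-1}$, where $G=\Cant$ if $r=s$. We first show that $\int_G d_{i,r}(x,t)\,d\nu$ is constant for $t\geq t_{s-1}$.

Partition $\Cant$ according to the answers that $S_i$ has received by time $t$. The set $G$ is a union of classes. Suppose that on a class contained in $G$, a bet at time $t+1$ contributes to $d_{i,r}$. Its position $p$ is outside $W_1,\dots,W_{r-1}$ by the definition of $d_{i,r}$. It is outside $W_r,\dots,W_{s-1}$ because these windows have already been read. So flipping $p$ preserves both $\nu$ and the class, and the factor $1\pm q$ has mean $1$ on the class. This proves that the integral is constant.

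Restricting further to $F_{i,s}$ can only lower the integral, and $d_{i,s}(x,t_{s-1})=1$. Summing over $i$ and $r$ gives
\begin{equation}\label{eq:fair}
 \int Z_s\,d\mu_{s-1}\leq\int Z_{s-1}\,d\mu_{s-1}+s4^{-s}.
\end{equation}

Next, let $N_i=\Cant\setminus(F_{i,s}\cup T_{i,s})=E_i^{t_s}(W_s)\setminus T_{i,s}$. For each block $B$ of $W_s$,
\[
 \sum_{i\leq s}\nu\bigl(E_i^{t_s}(W_s)\setminus E_i(B)\bigr)=\varphi^{t_s}(W_s)-\varphi(B)<\eta.
\]
Hence $\sum_{i\leq s}\nu(N_i)\leq2\cdot4^{-s}$ by \eqref{eq:markov}.

We have $1-\mathbf 1_{F_{i,s}}=\mathbf 1_{N_i}+\mathbf 1_{T_{i,s}}$, and $\mu_s(T_{i,s})=\nu(T_{i,s})$ by Lemma \ref{lem:hide}. The terms for $T_{i,s}$ therefore cancel from the inequality that defines $c_s$. Together with \eqref{eq:fair}, this leaves
\begin{align*}
 \int Z_s\,d\mu_s+2^s\sum_{i\leq s}\mu_s(N_i)
 &\leq\int Z_s\,d\nu+2^s\sum_{i\leq s}\nu(N_i)\\
 &\leq\int Z_{s-1}\,d\mu_{s-1}+s4^{-s}+2^{1-s}.
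\end{align*}
By induction, the left side is at most $\sum_{r\geq1}(r4^{-r}+2^{1-r})<3$. Since $\int Z_s\,d\mu=\int Z_s\,d\mu_s$, both inequalities follow.
\end{proof}

Now fix $i$, and omit it from the notation $F_{i,s}$, $T_{i,s}$ and $d_{i,r}$. Let $L$ be the set of reals on which the capital of $S_i$ is bounded. It suffices to show that $\mu(L)=1$.

\begin{claim*}
For all $s\geq i$,
\begin{equation}\label{eq:thin}
 \mu(F_s\cup L)\geq1-3\cdot2^{-s}-8\cdot4^{-s}.
\end{equation}
\end{claim*}

\begin{proof}
Repeated use of Lemma \ref{lem:hide} shows that for $r\geq s$,
\begin{equation}\label{eq:blind}
 \mu_r(A)=\mu_{r-1}(A)=\dots=\mu_{s-1}(A)
\end{equation}
whenever $A$ is an $S_i$-determined Borel subset of $T_s\cap\dots\cap T_r$.

The window $W_r$ is light in the sense of stage $r$. Every block $B$ of $W_{r+1}$ contains a member of $\mathcal B_r$, which is light in the same sense. Part (c) of Lemma \ref{lem:stable} thus gives $\mu_{r-1}(E_i(W_r)\setminus E_i(B))\leq3\cdot4^{-r}$. Since $T_r\subseteq E_i(W_r)$, inequality \eqref{eq:markov} yields
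\[
 \mu_{r-1}(T_r\setminus T_{r+1})\leq6\cdot4^{-r}.
\]
Let $T^*=\bigcap_{r\geq s}T_r$. We apply \eqref{eq:blind} to the sets $(T_s\cap\dots\cap T_r)\setminus T_{r+1}$, which partition $T_s\setminus T^*$, and obtain
\[
 \mu_{s-1}(T_s\setminus T^*)\leq\sum_{r\geq s}\mu_{r-1}(T_r\setminus T_{r+1})\leq8\cdot4^{-s}.
\]

For $b\in\Nat$, let $A_b$ be the set of reals in $T^*$ on which the capital of $S_i$ never exceeds $b$. It is closed and $S_i$-determined. By \eqref{eq:closed} and \eqref{eq:blind}, $\mu(A_b)\geq\mu_{s-1}(A_b)$. Moreover $\mu_{s-1}(L)=1$, because $\mu_{s-1}$ is absolutely continuous with respect to $\Leb$. Letting $b\to\infty$, we get
\[
 \mu(T^*\cap L)\geq\mu_{s-1}(T^*)\geq\mu_{s-1}(T_s)-8\cdot4^{-s}=\mu_s(T_s)-8\cdot4^{-s}.
\]
Finally, $F_s$ is disjoint from $T^*$ and $\mu(F_s)=\mu_s(F_s)$. The claim now follows from \eqref{eq:stage}.
\end{proof}

For $r\geq i$, let $Q_r$ be the set of $x\in\bigcap_{s\geq r}F_s$ such that $d_r(x,t)\geq8^r$ for some $t$. On $Q_r$ we have $\liminf_sZ_s\geq2^r$. By Fatou's lemma and \eqref{eq:stage}, $\mu(Q_r)\leq3\cdot2^{-r}$.

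By \eqref{eq:thin} and the Borel--Cantelli lemma, $\mu$-almost every $x\notin L$ lies in $F_s$ for all large $s$. The capital of $S_i$ is unbounded on such an $x$. Before freezing, the product $d_r$ omits only finitely many factors of the capital, each at most $2$. Hence $d_r(x,t)$ reaches $8^r$, and so $x\in Q_r$ for all large $r$. Since $\mu(Q_r)\to0$, the reals with this property form a null set. Thus $\mu(L)=1$, and the proof is complete.
\end{proof}

Equivalently, there is a parameter $z$ such that every real which is $\mu$-random relative to $z$ is KL-random and lies in $\bigcap_sU_s$.

The proof also bounds the complexity of the measure. If the sets $U_s$ are uniformly $\Sigma^0_1$, then by compactness a $k$ with $D_k\subseteq U_s$ can be found by search. The only noneffective step is then Lemma \ref{lem:stable}, so $\mu$ is computable in $\emptyset''$. We will see below that this applies to the levels of a universal Martin-L\"of test. For a measure concentrated on KL-random reals that are not Martin-L\"of random, Kjos-Hanssen \cite{kh} gives the bound $\emptyset^{(4)}$.

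\section{The Compressibility of Unpredictable Reals}\label{sec:compress}

We first show that compression at a computable rate can be turned into a winning strategy, even if it occurs only at a sparse and unknown set of lengths. Theorem \ref{thm:measure} then shows that there is no other restriction on the rate.

\subsection{Compression at a computable rate}

The second case in the following proof is the comparison of enumeration times from the splitting theorem of \cite{mmnrs}. The additional bits $x(p_j)$ serve to produce a splitting to which that argument applies.

\begin{lemma}\label{lem:win}
Let $(I_j)$ be a block sequence, and let $(p_j)$ be a computable sequence of distinct positions outside $\bigcup_jI_j$. Let $V_j\subseteq2^{I_j}$ be uniformly c.e.\ sets with $|V_j|\leq4^{-j}2^{|I_j|}$. If $x\Rest{I_j}\in V_j$ for infinitely many $j$, then $x$ is not KL-random.
\end{lemma}

\begin{proof}
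For $b\in\{0,1\}$, let $J_b=\{j : x\Rest{I_j}\in V_j\text{ and }x(p_j)=b\}$.

Suppose first that $J_{1-b}$ is finite for some $b$. Read the sets $I_j$ one after another with stake $0$, while enumerating the sets $V_j$. Whenever it is discovered that $x\Rest{I_j}\in V_j$, bet half of the capital on $x(p_j)=b$. Infinitely many such bets are placed and all but finitely many are won, so the capital is unbounded.

Suppose now that $J_0$ and $J_1$ are both infinite. For $j\in J_0\cup J_1$, let $\tau(j)$ be the stage at which $x\Rest{I_j}$ enters $V_j$. We may assume $\tau(j)\geq j$. The functions
\[
 f_b(n)=\min\{\tau(j) : j\in J_b,\ j\geq n\}
\]
are total and nondecreasing. Choose $b$ such that $f_b(n)\leq f_{1-b}(n)$ for infinitely many $n$.

A strategy can compute any value of $f_{1-b}$ by reading, with stake $0$, finitely many positions $p_j$ and finitely many sets $I_j$ with $x(p_j)=1-b$. Our strategy treats the indices $j$ with $x(p_j)=b$ in increasing order, and reserves the amount $2^{-j-1}$ of its initial capital for index $j$. It computes $f_{1-b}(j)$ and the set $V'_j$ of strings enumerated into $V_j$ by that stage. If $V'_j$ is nonempty, it divides the reserved amount equally among these strings. It then reads $I_j$, betting each share in full on the successive bits of its string. If $x\Rest{I_j}\in V'_j$, this returns at least $2^{-j-1}4^j=2^{j-1}$.

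If $f_b(n)\leq f_{1-b}(n)$, then some $j\geq n$ in $J_b$ satisfies
\[
 \tau(j)=f_b(n)\leq f_{1-b}(n)\leq f_{1-b}(j),
\]
and hence $x\Rest{I_j}\in V_j'$. This happens for infinitely many $j$, so the capital is unbounded.
\end{proof}

\begin{proposition}\label{prop:lower}
If $x$ is KL-random and $g$ is a computable order, then $K(x\Rest{n})>n-g(n)$ for all but finitely many $n$.
\end{proposition}

\begin{proof}
Compute $n_0<n_1<\cdots$ with $g(n_{j+1})\geq n_j+2j$. Let
\[
 O_j=\bigcup\{\Cyl{\sigma} : |\sigma|<n_{j+2}\text{ and }K(\sigma)\leq|\sigma|-n_j-2j\}.
\]
By Kraft's inequality, $\Leb(O_j)\leq2^{-n_j}4^{-j}$. Put $I_j=[n_j,n_{j+2})$ and $V_j=\{y\Rest{I_j} : y\in O_j\}$. The sets $V_j$ are uniformly c.e., and $|V_j|\leq2^{n_{j+2}}\Leb(O_j)\leq4^{-j}2^{|I_j|}$.

If $K(x\Rest{n})\leq n-g(n)$ and $n_{j+1}\leq n<n_{j+2}$, then $x\in O_j$, so $x\Rest{I_j}\in V_j$. Suppose this happens for infinitely many $j$. Then it happens for infinitely many $j$ in one residue class modulo $3$. For $j$ in that class, the intervals $I_j$ are pairwise disjoint and contain none of the positions $p_j=n_{j+2}$. After renumbering, Lemma \ref{lem:win} shows that $x$ is not KL-random.
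\end{proof}

\subsection{Classifying the rates of compression}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For any nondecreasing function $g\colon\Nat\to\Nat$, the following are equivalent:
\begin{enumerate}[(i)]
\item For every KL-random real $x$ there is a constant $c$ such that $K(x\Rest{n})\geq n-g(n)-c$ for all $n$.
\item There is a computable order $g_0$ with $g_0\leq g$.
\end{enumerate}
If these conditions fail, there is a continuous measure $\mu$ such that $\mu$-almost every real $x$ is KL-random and satisfies
\[
 \limsup_n\,\bigl(n-g(n)-K(x\Rest{n})\bigr)=\infty.
\]
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i): Apply Proposition \ref{prop:lower} to $g_0$.

(i) $\Rightarrow$ (ii): We assume that (ii) fails and prove the last assertion, which contradicts (i). By Theorem \ref{thm:measure}, it is enough to show that each of the sets
\[
 U_s=\{x : \exists n\ K(x\Rest{n})\leq n-g(n)-s\}
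\]
is absorbing.

Let $(D_k)$ be a Kurtz test. Compute a strictly increasing sequence $n(k)\geq k$ such that membership in $D_k$ depends only on the first $n(k)$ bits. The reals in $D_k$ have at most $2^{n(k)-k}$ initial segments of length $n(k)$. Each can be described by a self-delimiting code for $k$, followed by an index of $n(k)-k$ bits. Hence there is a constant $e$ with
\[
 K(x\Rest{n(k)})\leq n(k)-k+2\log_2k+e\qquad(k\geq1,\ x\in D_k).
\]

We have $g(n(k))\leq k/2$ for infinitely many $k$. Otherwise $g(n(k))>k/2$ for all $k$ from some $k_0$ on. We could then put $g_0(n)=0$ for $n<n(k_0)$, and $g_0(n)=\lfloor k/2\rfloor$ for $k\geq k_0$ and $n(k)\leq n<n(k+1)$. Since $g$ is nondecreasing, $g_0$ would witness (ii).

So we may choose $k$ with $g(n(k))\leq k/2$ and $k/2\geq2\log_2k+e+s$. For this $k$, $D_k\subseteq U_s$.
\end{proof}

For $g=0$ the sets $U_s$ form a universal Martin-L\"of test, and we recover the theorem of Liu and Meng. Theorem \ref{thm:main} also applies to unbounded functions such as $g(n)=\min_{m\geq n}K(m)$, which has no computable order below it. Since Theorem \ref{thm:measure} allows any countable family of absorbing sets, a single measure serves for countably many functions $g$ at once, for instance for all nondecreasing arithmetical functions that violate (ii).

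\subsection{Relativized tests}

Theorem \ref{thm:measure} can be applied to the running time of a Kurtz test in the same way as to the lengths of its strings. Recall that $z$ has \emph{hyperimmune degree} if it computes a function that is not dominated by any computable function.

\begin{proposition}\label{prop:hyperimmune}
If $z$ has hyperimmune degree, then some KL-random real is not Schnorr random relative to $z$.
\end{proposition}

\begin{proof}
Let $f\leq_{\mathrm T}z$ exceed every computable function infinitely often. Run the first $k$ programs on input $k$ for $f(k)$ steps. Let $V_k$ be the union of those outputs that are clopen sets of measure at most $2^{-k}$. Then $(V_k)$ is a $z$-computable sequence of clopen sets with $\Leb(V_k)\leq k2^{-k}$.

The sets $U_s=\bigcup_{k\geq s}V_k$ are uniformly $\Sigma^0_1(z)$. Their measures are uniformly $z$-computable and tend to $0$ at a computable rate. So no real in $\bigcap_sU_s$ is Schnorr random relative to $z$.

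A Kurtz test $(D_k)$ is computed by a program with computable running time. Therefore $D_k\subseteq V_k$ for infinitely many $k$. Thus each $U_s$ is absorbing, and Theorem \ref{thm:measure} applies.
\end{proof}

We combine this with two known results; see \cite{dh} for the notions of traceability.

\begin{theorem}[Terwijn and Zambella \cite{tz}]\label{thm:tz}
If $z$ is computably traceable, then every Schnorr random real is Schnorr random relative to $z$.
\end{theorem}

\begin{theorem}[Kjos-Hanssen, Nies and Stephan \cite{kns}]\label{thm:kns}
If every Martin-L\"of random real is Schnorr random relative to $z$, then $z$ is c.e.\ traceable. A c.e.\ traceable real that does not have hyperimmune degree is computably traceable.
\end{theorem}

\begin{corollary}
Every KL-random real is Schnorr random relative to $z$ if and only if $z$ is computably traceable.
\end{corollary}

\begin{proof}
KL-random reals are Schnorr random, so one direction follows from Theorem \ref{thm:tz}. Conversely, suppose that all KL-random reals are Schnorr random relative to $z$. Then the same is true of all Martin-L\"of random reals. By Proposition \ref{prop:hyperimmune}, $z$ does not have hyperimmune degree. Now apply Theorem \ref{thm:kns}.
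\end{proof}

Lowness for KL-randomness is studied by Kjos-Hanssen in \cite{kh}. We include the corollary to show that Theorem \ref{thm:measure} gives the exact answer for oracles as well as for rates of compression. In both cases a KL-random real can fail a test as soon as the lengths, or the running times, available to the test escape every computable bound.

\end{document}
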